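\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\rm\bf Remark}

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\grad}{\operatorname{grad}}
\renewcommand{\P}{\mathsf{P}}

\title[Weyl nullity and the resolvent]{Weyl nullity, the metrisability
equation, and the poles of the resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gover and Matveev proved that if the projective Weyl tensor of a
pseudo-Riemannian metric has nullity, then the vector field attached to any
solution of the metrisability equation lies in the nullity. This yields a
simple prolongation of the equation. We give a short proof, in all dimensions
and signatures, by comparing the orders of the poles in one identity for the
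resolvent of the solution. It needs no Jordan normal forms, no derivatives of
eigenvalues or eigenvectors, and no distinction between real and complex
eigenvalues. We then deduce their two classification theorems for closed
manifolds.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Two metrics $g$ and $\bar g$ on an $n$-manifold $M$ are \emph{projectively
equivalent} if their unparametrised geodesics agree. By work of Sinjukov
\cite{Sin} (see also \cite{EM,Mik}), the metrics equivalent to $g$ correspond
to the non-degenerate symmetric solutions of the linear \emph{metrisability
equation}
\begin{equation}\label{metr-ind}
\nabla_k a^{ij}=\lambda^i\delta^j_k+\lambda^j\delta^i_k .
\end{equation}
All these metrics have the same projective Weyl tensor $W^i{}_{jk\ell}$. One
says that there is \emph{Weyl nullity} at a point if $W^i{}_{jk\ell}v^j=0$ for
some vector $v\neq0$ there. Warped products over an interval and Sasakian
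metrics are examples.

Gover and Matveev \cite{GM} developed the theory of metrics with Weyl nullity.
Its central theorem \cite[Theorem 4.19, restated as Theorem 4.26]{GM} says that
on such a manifold every solution of \eqref{metr-ind} satisfies
\begin{equation}\label{goal}
W^i{}_{jk\ell}\lambda^j=0 .
\end{equation}
From it they obtain their prolongation of \eqref{metr-ind}
\cite[Theorem 4.20]{GM}, and then their structure theory. Our purpose is to give
a simpler proof of these two theorems, which are combined in Theorem \ref{main}
below.

A short calculation shows that a modified curvature tensor $Z$ commutes with
the endomorphism $A=(a^i{}_j)$. The difficulty is to pass from this to
\eqref{goal}, since in indefinite signature $A$ may have Jordan blocks and
complex eigenvalues. The argument of \cite[\S4.5]{GM} works where the algebraic
type of $A$ is locally constant. It puts the pair $(g,A)$ in normal form and
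differentiates the Jordan chains, for real and then for complex eigenvalues.
This shows that eigenvalues of geometric multiplicity at least two are constant
(cf.\ \cite[Proposition 2.1]{BM2}), and that $\lambda^i$ lies in the sum of the
other generalised eigenspaces. A further calculation with the chains shows that
$Z$ vanishes on these. A K\"ahler analogue of \eqref{goal} is proved in
\cite[\S2]{CMR}, with the help of a Killing field that is not available here.

We differentiate the commutation relation instead. If $S$ is any skew-adjoint
field commuting with $A$, then $(t\Id-A)^{-1}S$ is skew-adjoint. One derivative
of this fact gives an identity between rational functions of $t$, and a
comparison of poles shows that $S$ annihilates $\lambda^i$. This is Lemma
\ref{key}, which replaces all the steps just listed. The resolvent is a familiar
tool in the subject: up to a determinant it generates the integrals of Matveev
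and Topalov \cite{MT}, and functions of $A$ are used systematically in
\cite{BM1}. We have not found Lemma \ref{key} or its proof in the literature.

Section \ref{backg} recalls the standard formulae, and Section \ref{proofS}
proves the theorem. No result of \cite{GM} is assumed. Section \ref{globalS} is
not needed for this proof. There we recover the local and global structure
theorems \cite[Theorems 5.3, 5.5 and 6.1]{GM}, quoting, as \cite{GM} does, one
theorem of Tashiro and one of Matveev and Mounoud.

\subsection{Some conventions}
The manifold $M$ is connected, of dimension $n\geq2$. The metric $g$ is smooth
and of any signature, $\nabla$ is its Levi-Civita connection, and
$X^\flat=g(X,\cdot)$. We put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
$\P=\frac1{n-1}\operatorname{Ric}$, and define endomorphisms by
\[
(X\wedge Y)U=g(Y,U)X-g(X,U)Y,\qquad (X\odot Y)U=g(Y,U)X+g(X,U)Y .
\]
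An endomorphism is \emph{scalar} if it is a multiple of $\Id$. Statement numbers
in \cite{GM} refer to the arXiv version.

\section{Background}\label{backg}

The facts in this section are known \cite{GM,Sin}; we include their proofs.

\subsection{Weyl nullity}
The projective Weyl tensor is
\[
W(X,Y)U=R(X,Y)U-\P(Y,U)X+\P(X,U)Y .
\]
For a number $B$ put $Z_B(X,Y)=R(X,Y)-B\,X\wedge Y$. This has the symmetries of
a Riemannian curvature tensor. In particular $Z_B(X,Y)$ is skew-adjoint, and
$Z_B(\cdot,\cdot)v=0$ implies $Z_B(v,\cdot)=0$.

\begin{lemma}\label{WZ}
A vector $v\neq0$ in $T_xM$ satisfies $W(\cdot,\cdot)v=0$ if and only if
$Z_B(\cdot,\cdot)v=0$ for some $B\in\mathbb R$. In that case
$\P(\cdot,v)=Bv^\flat$, and $B$ depends only on $x$.
\end{lemma}
\begin{proof}
Pairing $W(X,Y)v=0$ with $v$ gives $\P(Y,v)g(X,v)=\P(X,v)g(Y,v)$, so
$\P(\cdot,v)=Bv^\flat$ for some $B$. The trace over $X$ of $Z_B(X,Y)v=0$ gives
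the same relation. When this relation holds, $W(X,Y)v=Z_B(X,Y)v$.

If $(u,B')$ is a second such pair, then $Z_B(v,Y)u=0=Z_{B'}(v,Y)u$, so
$(B-B')(v\wedge Y)u=0$. Taking $Y$ neither proportional to $v$ nor orthogonal to
$u$ gives $B=B'$.
\end{proof}

Where there is nullity we thus have a function $B$, not assumed to be smooth,
and we write $Z=Z_B$.

\subsection{The metrisability equation}
Equation \eqref{metr-ind} asks for a self-adjoint field $A$ and a vector field
$\Lambda=(\lambda^i)$ with
\begin{equation}\label{metr}
\nabla_XA=\Lambda\odot X .
\end{equation}
Solutions are allowed to be degenerate. (They are the solutions $(\sigma,-\mu)$
of \cite{GM}, with densities trivialised by $g$.) A metric $\bar g$ projectively
equivalent to $g$ gives the solution
$A=|\det\bar g/\det g|^{1/(n+1)}\bar g^{-1}g$, and $\Lambda\equiv0$ exactly when
the two metrics are affinely equivalent.

The trace of \eqref{metr} gives $\Lambda=\frac12\grad\tr A$, so
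$H:=\nabla\Lambda$ is self-adjoint. For every self-adjoint $C$ we have
\begin{equation}\label{comm}
[C,X\wedge Y]=CX\odot Y-CY\odot X .
\end{equation}
The Ricci identity for $A$ therefore reads $[R(X,Y),A]=[H,X\wedge Y]$. Hence,
for any $B$,
\begin{equation}\label{ricci}
[Z_B(X,Y),A]=[H+BA,\,X\wedge Y].
\end{equation}

\begin{lemma}\label{factor}
Let $v\neq0$ and $w$ be vectors and $C$ an endomorphism. If
$w\odot Y=CY\odot v$ for all $Y$, then $C$ is scalar.
\end{lemma}
\begin{proof}
The quadratic form of $X\odot Y$ is twice the product of the linear forms
$X^\flat$ and $Y^\flat$. Taking $Y$ not proportional to $v$, we see that
$v^\flat$ divides $w^\flat$, say $w=cv$. Cancelling $v^\flat$ then gives $CY=cY$
for all $Y$.
\end{proof}

\section{The nullity theorem and the prolonged system}\label{proofS}

\begin{theorem}[Gover--Matveev]\label{main}
Suppose that $(M,g)$ has Weyl nullity at every point, and let $(A,\Lambda)$
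solve \eqref{metr}.
\begin{enumerate}[\rm(i)]
\item $W(X,Y)\Lambda=0$ for all $X,Y$, at every point of $M$.
\item On any open set where $B$ is smooth, there is a unique smooth function
$\rho$ such that
\begin{equation}\label{prol}
\begin{aligned}
\nabla_XA&=\Lambda\odot X,\\
\nabla\Lambda&=\rho\Id-BA,\\
d\rho&=-2B\Lambda^\flat+\tfrac1{n-1}\bigl((\tr A)\,dB-dB\circ A\bigr).
\end{aligned}
\end{equation}
So on such a set the solutions of \eqref{metr} correspond bijectively to those
of the closed linear system \eqref{prol}.
\end{enumerate}
\end{theorem}

\subsection{Skew-adjoint fields commuting with a solution}
The next lemma makes no assumption on the curvature.

\begin{lemma}\label{key}
Let $(A,\Lambda)$ solve \eqref{metr} on an open set, and let $S$ be a smooth
field of skew-adjoint endomorphisms on this set with $SA=AS$. Then $S\Lambda=0$.
\end{lemma}
\begin{proof}
Fix a point $x$ and a vector $X\in T_xM$, and write a dot for $\nabla_X$. For
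real $t$ outside the spectrum of $A(x)$, the field $G=(t\Id-A)^{-1}$ is defined
near $x$. It is self-adjoint and commutes with $S$. So $GS$ is skew-adjoint, and
hence so is its derivative $G\dot AGS+G\dot S$. Therefore, at $x$,
\[
g(\dot A\,GSX,\,GX)+g(G\dot SX,X)=0 .
\]
By \eqref{metr} and the skew-adjointness of $GS$,
\[
\dot A\,GSX=g(X,GSX)\,\Lambda+g(\Lambda,GSX)\,X=-g(GS\Lambda,X)\,X .
\]
Thus
\begin{equation}\label{poles}
g(GS\Lambda,X)\cdot g(GX,X)=g(G\dot SX,X).
\end{equation}
This is an identity between rational functions of $t$, and $\dot S$ does not
depend on $t$.

Suppose that $S\Lambda\neq0$ at $x$. Then $GS\Lambda$ is a non-zero rational
function of $t$ which tends to zero at infinity, so it has a pole
$t_0\in\mathbb C$. Let $k$ be the order of the pole of $G$ at $t_0$. Let
$u\neq0$ and $N\neq0$ be the leading Laurent coefficients of $GS\Lambda$ and of
$G$ there. Extend $g$ complex bilinearly. Since $N$ is self-adjoint,
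$g(u,X)\,g(NX,X)$ is a non-zero polynomial in $X$, and so it is non-zero for
some real $X$. For this $X$ the left side of \eqref{poles} has a pole of order
at least $k+1$ at $t_0$, while the right side has a pole of order at most $k$.
This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
At any point take $v\neq0$ in the nullity. Then $Z(v,\cdot)=0$, so by
\eqref{ricci} and \eqref{comm} the endomorphism $C=H+BA$ satisfies
$Cv\odot Y=CY\odot v$ for all $Y$. By Lemma \ref{factor} it is scalar:
\begin{equation}\label{hess}
H=\rho\Id-BA .
\end{equation}
Now \eqref{ricci} says that $Z(X,Y)$ commutes with $A$ for all $X,Y$. On any
open set where $B$ is smooth, Lemma \ref{key} applies to $S=Z(X,Y)$, with $X,Y$
smooth vector fields, and gives
\begin{equation}\label{Znull}
Z(X,Y)\Lambda=0 .
\end{equation}

(i) Let $\Omega$ be the open set where $A$ is not scalar. The trace-free part of
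\eqref{hess} shows that $B$ is smooth on $\Omega$. So $W(X,Y)\Lambda=0$ on
$\Omega$, by \eqref{Znull} and Lemma \ref{WZ}. On the interior of
$M\setminus\Omega$ we have $A=f\Id$, so $df(X)\Id=\Lambda\odot X$. Taking
$X\neq0$ in the kernel of $df$ gives $\Lambda=0$ there. The union of these two
open sets is dense, and (i) follows by continuity.

(ii) The trace of \eqref{hess} determines $\rho$ and shows that it is smooth
where $B$ is. Differentiating \eqref{hess} and using \eqref{metr},
\begin{align*}
R(X,Y)\Lambda&=(\nabla_XH)Y-(\nabla_YH)X\\
&=d\rho(X)Y-d\rho(Y)X-dB(X)AY+dB(Y)AX-B(X\wedge Y)\Lambda .
\end{align*}
By \eqref{Znull} the left side equals $B(X\wedge Y)\Lambda$. So, with
$\alpha:=d\rho+2B\Lambda^\flat$,
\begin{equation}\label{alpha}
\alpha(X)Y-\alpha(Y)X=dB(X)AY-dB(Y)AX .
\end{equation}
The trace over $Y$ is the last equation of \eqref{prol}. \qed

\begin{remark}
Nullity was used only to obtain \eqref{hess}. So the proof of (i) applies to any
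metric and any solution for which \eqref{hess} holds with some functions $\rho$
and $B$. This gives the converse statement \cite[Proposition 4.34]{GM}.
\end{remark}

\section{Local and global structure}\label{globalS}

In this section $n\geq3$, and $A$ is a solution of \eqref{metr} which is not a
constant multiple of $\Id$. We write $a=g(A\cdot,\cdot)$, and $\Sigma$ for the
closed set where $A$ is scalar.

\subsection{Propagation along geodesics}
If $Y$ is parallel along a geodesic $\gamma$ and orthogonal to $\dot\gamma$,
then $a(Y,Y)$ is constant, by \eqref{metr}. Thus
\begin{equation}\label{transport}
\text{parallel transport along $\gamma$ preserves the restriction of $a$ to
$\dot\gamma^\perp$.}
\end{equation}
We use this in the way that the integrals of the geodesic flow are used in
\cite{Mat} and \cite[\S5]{GM}.

\begin{lemma}\label{prop}
{\rm(a)} The set $\Sigma$ is discrete. {\rm(b)} If $A$ has rank at most one on
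a non-empty open set, then it has rank at most one everywhere.
\end{lemma}
\begin{proof}
(a) Suppose that a geodesically convex open set $\mathcal C$ contains three
points $p_i$ with $A(p_i)=c_i\Id$. As $n\geq3$, the form $g$ does not vanish
identically on any hyperplane. So by \eqref{transport} the $c_i$ have a common
value $c$. For a dense set of $q\in\mathcal C$, the geodesics from $q$ to the
$p_i$ have three different tangent lines at $q$. The quadratic form $a-cg$ at
$q$ then vanishes on three different hyperplanes, and so is zero. Hence $A=c\Id$
on $\mathcal C$. It follows that the set of accumulation points of $\Sigma$ is
open as well as closed. If it were all of $M$, then $A$ would be a constant
multiple of $\Id$. So it is empty.

(b) Let $\mathcal U$ be the interior of the set where the rank is at most one.
Let $\mathcal C$ be a convex open set meeting $\mathcal U$, and let
$q\in\mathcal C$. By \eqref{transport}, $a$ has rank at most one on $\xi^\perp$
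for a non-empty open set of $\xi\in T_qM$. As $n\geq3$, it follows that $a$ is
degenerate on a non-empty open set of $2$-planes in $T_qM$. This condition is
algebraic, so it holds for all $2$-planes, and $a$ has rank at most one at $q$.
Thus $\mathcal C\subset\mathcal U$. So $\mathcal U$ is closed, and equals $M$.
\end{proof}

\subsection{The case of non-constant $B$}

\begin{theorem}\label{nonconst}
Suppose that $g$ has Weyl nullity on a connected open set $\mathcal O$, on which
$B$ is not constant. Then on $M$, or on a double cover of $M$, there are a
smooth vector field $V\not\equiv0$, a function $\eta$ and a constant $\nu$ with
\[
A=\nu\Id\pm V\otimes V^\flat,\qquad \nabla V=\eta\Id .
\]
Moreover $g$ has Weyl nullity on all of $M$.
\end{theorem}
\begin{proof}
The function $B$ is continuous on $\mathcal O$, by Lemma \ref{WZ} and because
along a convergent sequence of points any lines in the nullity subconverge to a
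line in the nullity. It is smooth on $\mathcal O\setminus\Sigma$, which is
connected and dense in $\mathcal O$. So $dB\neq0$ on some connected open set,
where we now work.

Taking independent $X,Y\in\ker dB$ in \eqref{alpha} gives $\alpha=\nu\,dB$ for a
smooth function $\nu$. Taking $dB(X)=1$ then gives $AY=\nu Y$ for all
$Y\in\ker dB$. For a section $Y$ of $\ker dB$, differentiate
$a(Y,Y)=\nu g(Y,Y)$ to get
\[
2g(\Lambda,Y)\,Y=g(Y,Y)\grad\nu .
\]
The hyperplane $\ker dB$ contains two independent non-null vectors, so $\nu$ is
constant. Replace $A$ by the solution $A-\nu\Id$. By Lemma \ref{prop}, it has
rank one on the connected set $M\setminus\Sigma$. So there
$A=\pm V\otimes V^\flat$, where $V$ is smooth and defined up to sign.

Equation \eqref{metr} becomes $\Lambda\odot X=\pm\nabla_XV\odot V$, and Lemma
\ref{factor} gives $\nabla V=\eta\Id$. Hence $R(X,Y)V=d\eta(X)Y-d\eta(Y)X$. The
trace gives $d\eta=-\P(\cdot,V)$, and then $W(X,Y)V=0$. So there is nullity on
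$M\setminus\Sigma$, and hence on its closure $M$.

Punctured balls are simply connected, so the cover of $M\setminus\Sigma$ on
which $V$ is single-valued extends over $\Sigma$. The equations
$\nabla V=\eta\Id$ and $d\eta=-\P(\cdot,V)$ say that $(V,\eta)$ is parallel for
a linear connection which is smooth on all of $M$. Such a section extends
smoothly over a puncture: transport it along coordinate lines from a coordinate
hyperplane that misses the puncture.
\end{proof}

\subsection{Closed manifolds}
We quote two results.

\smallskip\noindent
\emph{Tashiro} \cite[\S2]{Ta}. Let a complete connected Riemannian manifold
carry a non-constant function $u$ with $\nabla du=\eta g$ for some function
$\eta$. Then $u$ has at most two critical points. If there are none, the
manifold is $\mathbb R\times N$ with metric $dt^2+f(t)^2h$, where $u=u(t)$ and
$f=u'>0$. If there is one, the manifold is diffeomorphic to $\mathbb R^n$. If
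there are two, they are the maximum and the minimum of $u$, and the manifold is
$S^n$ with a metric rotationally symmetric about these points.

\smallskip\noindent
\emph{Matveev and Mounoud} \cite[Theorem 1]{MM}. Let a closed connected
pseudo-Riemannian manifold carry a non-constant function $\lambda$ such that,
with $\lambda_i=\nabla_i\lambda$ and $B$ a constant,
\begin{equation}\label{GOT}
\nabla_k\nabla_j\lambda_i+B(2\lambda_kg_{ij}+\lambda_ig_{jk}+\lambda_jg_{ik})=0 .
\end{equation}
Then $B\neq0$, and $Bg$ is a Riemannian metric of constant curvature $1$.

\begin{theorem}[Gover--Matveev]\label{closed}
Let $M$ be closed, $n\geq3$, and let $\bar g$ be projectively equivalent to $g$.
\begin{enumerate}[\rm(a)]
\item Suppose that $g$ has Weyl nullity everywhere with $B$ constant, and that
$\bar g$ is not affinely equivalent to $g$. Then $Bg$ is a Riemannian metric of
constant curvature $1$.
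\item Suppose that $g$ is Riemannian and has Weyl nullity on a connected open
set on which $B$ is not constant, and that $\bar g$ is not a constant multiple
of $g$. Then, after a constant rescaling, $M$ or a double cover of $M$ is
isometric to a rotationally symmetric sphere, or to the quotient of
$(\mathbb R\times N,\ dt^2+f(t)^2h)$ by $(t,y)\mapsto(t+1,I(y))$. Here $f>0$ is
$1$-periodic and $I$ is an isometry of the closed manifold $(N,h)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $A$ be the solution given by $\bar g$.

(a) The function $\lambda=\frac12\tr A$ is not constant. By \eqref{prol} with
$dB=0$ it satisfies \eqref{GOT}, so the theorem of Matveev and Mounoud applies.

(b) Replace $M$ by the cover in Theorem \ref{nonconst}. The form $V^\flat$ is
closed, so on the universal cover $V=\grad u$, and Tashiro's theorem applies.
Deck transformations preserve $V$.

If $V$ has zeros, then every deck transformation fixes them, since it cannot
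exchange a maximum and a minimum of $u$. So $M$ is its own universal cover, and
being compact it is the sphere.

If $V$ has no zeros, then deck transformations preserve $f=|V|$ and
$\partial_t=V/f$. So they have the form $(t,y)\mapsto(t+c,I(y))$, with $c$ a
period of $f$ and $I$ an isometry of $h$. The function $f$ is not constant, for
otherwise $V$ would be parallel and $B$ would vanish identically. Thus the
shifts $c$ form a discrete group. It is non-trivial, since a function without
critical points cannot descend to the closed manifold $M$. Rescale so that this
group is $\mathbb Z$, and replace $N$ by its quotient by the deck
transformations with $c=0$. Then $M$ has the stated form, and $N$ is closed
because it is a fibre of $t\colon M\to\mathbb R/\mathbb Z$.
\end{proof}

\end{document}
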